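\documentclass[aps,pra,amssymb,amsmath,onecolumn]{revtex4-1}
\newcommand{\pf}{\noindent\underline{Proof}: }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Multitime Landau-Zener model: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernyak, Sinitsyn and Sun determined the integrable multitime Landau-Zener (MTLZ) families on the square, the cube and the fans, constructed a family on the four-dimensional hypercube, and excluded several other graphs. We derive these results from one identity for a loop of four states and two elementary facts about vectors. No edge orientations are enumerated and no equations for rapidities are solved. The same argument classifies the families on hypercubes of every dimension: each one is given by the orthogonal projections onto the coordinate subspaces of an oblique basis. We also point out a ten-state family whose graph is not a hypercube, a fan, or a product of these.
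\end{abstract}

\maketitle

\section{Introduction}

Few driven quantum systems with more than two states can be solved exactly. One source of such systems is a family of commuting Hamiltonians that generate compatible evolutions in several times \cite{commute}. When all of them are linear in all the times, they form a multitime Landau-Zener (MTLZ) family, and the scattering problem has an explicit solution \cite{large}. It is therefore natural to ask which patterns of couplings admit such a family.

Chernyak, Sinitsyn and Sun \cite{CSS} translated this question into equations on a graph. Their main result is the solution of these equations on the square, the cube, the four-dimensional hypercube and the fans, together with a list of graphs that have no solution. For each graph they go through the orientations of the edges, attach a rotation or a boost to every loop of length four, and solve the compatibility conditions. Wang and Sun \cite{WS} simplified the negative part by two general no-go rules, whose proofs also distinguish orientations, and treated all graphs with at most nine vertices. Li and Sun \cite{LS} continued the search by computer. Recently, Tyagi and Sinitsyn \cite{TS} constructed a particular MTLZ family of $D$ Hamiltonians for $D$ fermionic sites, with $D$ arbitrary.

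Here we prove the classification of Ref.~\cite{CSS} without orientations. The earlier proofs track the relative sign of the contributions of two paths to a commutator. We keep the full ratio of these contributions, which obeys one identity valid for every orientation. The fans and the no-go results then take a few lines each. All hypercubes are handled by a single induction. This also settles three points that Ref.~\cite{CSS} left without proof: the two-dimensional families on the cube, the general hypercube, and the cube with two or three added diagonals. Our subject is the classification of Hamiltonians; we do not revisit the table of transition probabilities that Ref.~\cite{CSS} computed for sample parameters.

Section II contains the definitions and the theorem, and section III the loop identity. Sections IV, V and VI treat the hypercubes, the fans and the excluded graphs. The ten-state example is in section VII.

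\section{MTLZ families on graphs}

\subsection{Integrability conditions}

An MTLZ family consists of real symmetric $N\times N$ matrices $H_j(x)=B_{jk}x^k+A_j$, $j=1,\ldots,M$, such that
\begin{equation}
\partial H_j/\partial x^k=\partial H_k/\partial x^j,\qquad [H_j,H_k]=0 .
\label{int}
\end{equation}
The first condition says that $B_{jk}=B_{kj}$. The part of the second that is quadratic in $x$ says that $[B_{js},B_{kt}]$ is antisymmetric in $s,t$. Being also symmetric in $j,s$, it vanishes. Hence all $B_{jk}$ are diagonal in one orthonormal basis, that of the diabatic states. In this basis define the quadratic and linear forms
\[
\Lambda^a=(B_{jk})_{aa}\,x^jx^k,\qquad A^{ab}=A^{ba}=(A_j)_{ab}\,x^j .
\]
The {\it connectivity graph} $\Gamma$ has the states as vertices and an edge $ab$ whenever $A^{ab}\ne0$. We take it connected, with $N\ge2$. As in Ref.~\cite{CSS}, the $A_j$ have zero diagonal, $\Lambda^a\neq\Lambda^b$ on every edge, and the family is {\it good}: the forms on any two edges with a common vertex are linearly independent. The word ``family'' will include these assumptions. The dimension of a family is that of the span of the $A^{ab}$.

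The part of $[H_j,H_k]=0$ that is linear in $x$ says that, on each edge, every row of the symmetric matrix of $\Lambda^a-\Lambda^b$ is proportional to $A^{ab}$. Equivalently,
\begin{equation}
\Lambda^a-\Lambda^b=(A^{ab})^2/\gamma^{ab}
\label{edge}
\end{equation}
for some real $\gamma^{ab}=-\gamma^{ba}\ne0$, called the LZ parameter. The constant part says that
\begin{equation}
\sum_c A^{ac}\wedge A^{cb}=0\qquad (a\ne b),
\label{path}
\end{equation}
where $c$ runs over the common neighbors of $a$ and $b$. Thus (\ref{edge}) and (\ref{path}) are equivalent to (\ref{int}). We classify their solutions up to relabeling the states, changing the signs of basis vectors, and adding one quadratic form to all $\Lambda^a$.

\subsection{Statement of the classification}

The {\it hypercube} $Q_D$ has as vertices the subsets $S\subseteq\{1,\ldots,D\}$. For $i\notin S$, an edge joins $S$ to $Si\equiv S\cup\{i\}$. Let $e_1,\ldots,e_D$ be unit vectors that form a basis of a Euclidean space $E$. Let $E_S$ be the span of the $e_i$ with $i\in S$, and $\Pi_S$ the orthogonal projection onto $E_S$. For $i\notin S$, let $n_i^S$ be the unit vector in the direction of $e_i-\Pi_Se_i$. Given numbers $\gamma_i>0$ and a linear map $L:\mathbb R^M\to E$, put
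\begin{equation}
\Lambda^S=-|\Pi_SLx|^2,\qquad A^{S,Si}=\sqrt{\gamma_i}\,\la n_i^S,Lx\ra .
\label{cube}
\end{equation}
We require $A^{S,Si}$ and $A^{S,Sj}$ to be independent for distinct $i,j\notin S$. This is automatic if $L$ is onto.

The {\it fan} $K_{2,m}$ has two vertices $a,b$, each joined to the vertices $j=1,\ldots,m$. Take independent linear forms $\xi,\eta$ and nonzero numbers $\lambda_j,\mu_j$ such that the ratios $\mu_j/\lambda_j$ are distinct and $\sum_j\lambda_j\mu_j=0$. Put
\begin{equation}
A^{aj}=\lambda_j\xi+\mu_j\eta,\quad A^{bj}=\lambda_j\xi-\mu_j\eta,\quad
\Lambda^a=-\Lambda^b=2\xi\eta,\quad
\Lambda^j=-\frac{\lambda_j}{\mu_j}\xi^2-\frac{\mu_j}{\lambda_j}\eta^2 .
\label{fan}
\end{equation}

The {\it double $n$-gon} is obtained from a loop of length $n$ by replacing each vertex with two copies and joining all copies of adjacent vertices. A {\it M\"obius ladder} is a loop of even length with opposite vertices joined.

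\stm{Theorem}
{\it
\begin{enumerate}
\item[(A)] In every family, (i) each path of length two lies on a 4-loop, (ii) there are no triangles, and (iii) the four forms on a 4-loop span a plane.
\item[(B)] The families on $Q_D$ are exactly those of Eq.~(\ref{cube}).
\item[(C)] The families on $K_{2,m}$, $m\ge3$, are exactly those of Eq.~(\ref{fan}).
\item[(D)] If the graph of a family has a vertex of degree two, it is $K_{2,m}$ for some $m\ge2$. If it has at most eight vertices, it is a hypercube or a fan. It is never a M\"obius ladder or a double $n$-gon with $n\ge5$.
\end{enumerate}}

Part (B) contains the square, the cube and the four-dimensional hypercube of Ref.~\cite{CSS}. Part (D) covers the graphs called there the double-fan, the double-pentagon and its longer analogues, the square with ears, the M\"obius ladder, and cube$+1$, cube$+2$ and cube$+3$.

\section{Loops of length four}

We first prove (A). Along a path $acb$ with $a\neq b$, Eq.~(\ref{edge}) gives
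\begin{equation}
\Lambda^a-\Lambda^b=(A^{ac})^2/\gamma^{ac}+(A^{cb})^2/\gamma^{cb}.
\label{two}
\end{equation}
This form has rank two, so $ab$ is not an edge, which is (ii). The rows of its matrix span the plane of $A^{ac}$ and $A^{cb}$. This plane is therefore the same for every $c$, which is (iii). The terms of (\ref{path}) are nonzero, so there cannot be just one, which is (i).

By (iii), for common neighbors $c,d$ of $a$ and $b$ we can define the nonzero number
\[
r_{ab}(c,d)=r_{ba}(c,d)=\frac{A^{ac}\wedge A^{cb}}{A^{ad}\wedge A^{db}} .
\]
The definition and Eq.~(\ref{path}) give, respectively,
\begin{align}
r_{ab}(c,d)\,r_{ab}(d,e)&=r_{ab}(c,e),\label{mult}\\
\sum_{c\ne d}r_{ab}(c,d)&=-1.\label{sum}
\end{align}
Call the pair $a,b$ {\it tight} if it has exactly two common neighbors $c,d$. For a tight pair, $r_{ab}(c,d)=-1$.

\stm{Lemma 1} {\it On every 4-loop $acbd$,}
\begin{equation}
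r_{ab}(c,d)\,r_{cd}(a,b)=\gamma^{ac}/\gamma^{db}.
\label{loop}
\end{equation}

\pf Let $[u,v]$ be the determinant in a basis of the plane of the loop. The expression $[w,A^{cb}][w,A^{ad}]$ is quadratic in $w$, so it is a linear function of $w^2$. Apply this linear function to (\ref{two}), written once for $c$ and once for $d$. One term drops out each time, leaving
\[
[A^{ac},A^{cb}]\,[A^{ca},A^{ad}]/\gamma^{ac}=[A^{ad},A^{db}]\,[A^{cb},A^{bd}]/\gamma^{db}.
\]
This is (\ref{loop}). \done

The next lemma is the boost relation of Ref.~\cite{CSS}, written in the variables that diagonalize it.

\stm{Lemma 2} {\it Let $u,v,u',v'$ be linear forms with $u,v$ independent. Suppose that $u'^2-v'^2=\kappa(u^2-v^2)$ and $u'\wedge v'=\kappa\,u\wedge v$, where $\kappa\ne0$. Then $u'+v'=\lambda(u+v)$ and $u'-v'=\mu(u-v)$ with $\lambda\mu=\kappa$.}

\pf Factor both sides of the first equation. The only other way to match the linear factors is $u'+v'=\lambda(u-v)$, $u'-v'=\mu(u+v)$, and it gives $u'\wedge v'=-\kappa\,u\wedge v$. \done

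\section{Hypercube}

\subsection{Construction of the families}

For distinct $i,j\notin S$, one step of Gram--Schmidt orthogonalization gives
\begin{equation}
n_i^{Sj}=\frac{n_i^S-t\,n_j^S}{\sqrt{1-t^2}},\qquad t=\la n_i^S,n_j^S\ra .
\label{gs}
\end{equation}
Hence
\[
n_i^S\wedge n_j^{Si}+n_j^S\wedge n_i^{Sj}=0,\qquad
n_i^S\wedge n_j^S+n_j^{Si}\wedge n_i^{Sj}=0 .
\]
These give (\ref{path}) for the two diagonals of each face, and no other pairs have common neighbors. All four wedge products are nonzero multiples of $n_i^S\wedge n_j^S$, so the requirement after (\ref{cube}) is equivalent to goodness. Equation (\ref{edge}) is the Pythagorean relation $|\Pi_{Si}y|^2-|\Pi_Sy|^2=\la n_i^S,y\ra^2$. Thus (\ref{cube}) is a family.

\subsection{Absence of other families}

The following fact lets us treat families of all dimensions at once.

\stm{Lemma 3} {\it Let $w_1,\ldots,w_k$, $k\ge3$, be pairwise independent vectors. Suppose that $z_i\pm z_j$ is a multiple of $w_i\pm w_j$ for all $i\ne j$ and both signs. Then $z_i=\kappa w_i$ for all $i$, with one number $\kappa$.}

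\pf It suffices to take $k=3$, since overlapping triples give the same $\kappa$. The line through the points $w_1,w_2$ misses the origin, so it cannot contain both $w_3$ and $-w_3$. Reversing $w_3$ and $z_3$ if necessary, assume that it misses $w_3$. Subtract $\kappa w_i$ from each $z_i$, with $\kappa$ chosen to make $z_1=z_2$. Then $z_3-z_1$ is a multiple of both $w_3-w_1$ and $w_3-w_2$, so it is zero. Now $2z_1$ is a multiple of each of $w_1+w_2$, $w_1+w_3$ and $w_2+w_3$. These span at least a plane, so $z_1=z_2=z_3=0$. \done

Consider any family on $Q_D$. Both diagonals of each face are tight, so Lemma 1 gives $\gamma^{S,Si}=\gamma^{Sj,Sij}$. Thus $\gamma^{S,Si}=\gamma_i$ does not depend on $S$. Reflecting the hypercube in direction $i$ if necessary, we make $\gamma_i>0$. Put $u_i^S=A^{S,Si}/\sqrt{\gamma_i}$. For the pair $Si,Sj$, Eqs.~(\ref{two}) and (\ref{path}) read
\[
(u_i^{Sj})^2-(u_j^{Si})^2=(u_i^S)^2-(u_j^S)^2,\qquad u_i^{Sj}\wedge u_j^{Si}=u_i^S\wedge u_j^S .
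\]
By Lemma 2, each face has a number $\lambda\ne0$ such that
\begin{equation}
u_i^{Sj}\pm u_j^{Si}=\lambda^{\pm1}\,(u_i^S\pm u_j^S).
\label{boost}
\end{equation}

For $S=\emptyset$, choose the sign of the state $\{i,j\}$ so that $\lambda=\exp\vartheta_{ij}>0$. On $E=\mathbb R^D$ define a symmetric bilinear form, and a linear map $\phi$ to the linear forms in $x$, by
\[
\la e_i,e_i\ra=1,\qquad \la e_i,e_j\ra=-\tanh\vartheta_{ij},\qquad \phi(e_i)=u_i^\emptyset .
\]
We prove the following by induction on the size of $T$:
\begin{quote}
{\it The bilinear form is positive definite on $E_T$, and for a suitable sign of the state $T$ we have $u_i^{T\setminus i}=\phi(n_i^{T\setminus i})$ for all $i\in T$.}
\end{quote}
Changing the sign of $T$ does not affect the edges treated earlier. For $|T|\le2$ the claim follows by comparing (\ref{gs}) with (\ref{boost}).

Let $|T|\ge3$. For $S\subsetneq T$, let $g_S>0$ be the Gram determinant of the $e_i$ with $i\in S$. For $i\in T$, let $h_i$ be the component of $e_i$ orthogonal to $E_{T\setminus i}$; it exists because the form is definite on that subspace. Put
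\[
w_i=u_i^{T\setminus i},\qquad z_i=\sqrt{g_{T\setminus i}}\;\phi(h_i).
\]
The $w_i$ belong to edges at $T$, so they are pairwise independent.

Take distinct $i,j\in T$, and write $T=Sij$ and $t=\la n_i^S,n_j^S\ra$. The component of $e_i$ orthogonal to $E_S$ is $\sqrt{g_{Si}/g_S}\,n_i^S$, so $h_i=\sqrt{g_{Si}/g_S}\,(n_i^S-tn_j^S)$. The induction hypothesis gives
\begin{equation}
z_i=C(u_i^S-tu_j^S),\qquad z_j=C(u_j^S-tu_i^S),\qquad C=\sqrt{g_{Si}\,g_{Sj}/g_S}.
\label{z}
\end{equation}
Together with (\ref{boost}), this yields $z_i\pm z_j=C(1\mp t)\lambda^{\mp1}(w_i\pm w_j)$. By Lemma 3, $z_i=\kappa w_i$ with one $\kappa$ for all $i\in T$, and so
\[
\kappa=C(1-t)/\lambda=C(1+t)\lambda .
\]
The last two expressions cannot both vanish. Hence $C^2(1-t^2)=\kappa^2>0$, and $|t|<1$. Since $E_T$ is the orthogonal sum of $E_S$ and the plane of $n_i^S,n_j^S$, the form is positive definite on $E_T$. Equations (\ref{z}) and (\ref{gs}) now give $w_i={\rm sgn}(\kappa)\,\phi(n_i^{T\setminus i})$. This sign does not depend on $i$, so it can be absorbed into the state $T$. The induction is complete.

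Thus $E$ is Euclidean, and $\phi(v)=\la v,Lx\ra$ for some linear map $L$. The couplings and the LZ parameters are those of (\ref{cube}), and (\ref{edge}) fixes the $\Lambda^S$ up to a common term. This proves (B).

\subsection{Square, cube and higher dimensions}

Every family on $Q_D$ is therefore obtained, by a linear substitution of times, from a $D$-dimensional family with $L=1$. The latter has $D$ LZ parameters and $D(D-1)/2$ rapidities $\vartheta_{ij}$, as conjectured in Ref.~\cite{CSS}. The only constraint on the rapidities is that the Gram matrix be positive definite. For $D=M=2$, the four entries of $L$ bring the total to the seven parameters of the four-state model of Ref.~\cite{CSS}. The sign factors used there are the signs of the basis states.

To recover the relations between rapidities, put $\tau_{ij}^S=-\la n_i^S,n_j^S\ra$. Equation (\ref{gs}) gives
\[
\tau_{ij}^{Sk}=\frac{\tau_{ij}^S+\tau_{ik}^S\tau_{jk}^S}{\sqrt{[1-(\tau_{ik}^S)^2][1-(\tau_{jk}^S)^2]}},
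\]
which is the formula found in Ref.~\cite{CSS} for the cube. Its consistency on $Q_4$ needs no check, because $n_i^S$ does not depend on an ordering of $S$. This recursion and its Gram matrix interpretation are known. Up to signs it is the recursion for partial correlations and the spherical law of cosines. Petrera and Suris \cite{PS} identified the latter with the symmetric discrete Darboux system, and proved its four-dimensional consistency in this way.

\section{Fan}

The data (\ref{fan}) are good and satisfy (\ref{edge}) with $\gamma^{aj}=\gamma^{bj}=\lambda_j\mu_j$. They satisfy (\ref{path}) because
\[
A^{aj}\wedge A^{ak}=-A^{bj}\wedge A^{bk},\qquad A^{aj}\wedge A^{bj}=-2\lambda_j\mu_j\,\xi\wedge\eta .
\]

Conversely, take a family on $K_{2,m}$ with $m\ge3$. Every pair $j\ne k$ is tight, so Lemma 1 gives $r_{ab}(j,k)=\gamma^{aj}/\gamma^{bk}$. Equation (\ref{mult}) for three distinct indices then forces $\gamma^{ak}=\gamma^{bk}\equiv\gamma_k$, and (\ref{sum}) becomes $\sum_j\gamma_j=0$. We now have
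\[
(A^{aj})^2-(A^{bj})^2=\gamma_j(\Lambda^a-\Lambda^b),\qquad
A^{aj}\wedge A^{bj}=\frac{\gamma_j}{\gamma_1}\,A^{a1}\wedge A^{b1}.
\]
Define $\xi,\eta$ by $A^{a1}+A^{b1}=2\xi$ and $A^{a1}-A^{b1}=2\gamma_1\eta$. Lemma 2 with $\kappa=\gamma_j/\gamma_1$ gives the couplings (\ref{fan}), with $\lambda_j\mu_j=\gamma_j$. Goodness makes the ratios $\mu_j/\lambda_j$ distinct, and (\ref{edge}) determines the quadratic forms. This proves (C).

The sign factors and rapidities of Ref.~\cite{CSS} appear on writing $\lambda_j=\pm\sqrt{|\gamma_j|}\exp\vartheta_j$. The number $l$ of negative $\gamma_j$ can take any value from $1$ to $m-1$; the exclusion of $l=1$ there is not needed.

\section{Graphs without integrable families}

\subsection{Two consequences of the loop identity}

Lemma 4 is the first no-go rule of Wang and Sun \cite{WS}, and the idea of multiplying over nine loops is theirs. Their second rule rests on the sign of Eq.~(\ref{ears}) below. Lemma 1 removes the case distinctions from both proofs and also gives the magnitude in (\ref{ears}).

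\stm{Lemma 4} {\it The graph of a family does not contain the complete bipartite graph $K_{3,3}$.}

\pf Let $a_i$ and $c_j$, with indices modulo 3, be the two sides. Multiply (\ref{loop}) over the nine loops $a_ic_ja_{i+1}c_{j+1}$. The left side is $1$ by (\ref{mult}). On the right, each edge occurs once in the numerator and once, reversed, in the denominator. This gives $(-1)^9$, a contradiction. \done

\stm{Lemma 5} {\it Let $acbd$ be a 4-loop. Let $e$ be a further common neighbor of $a,b$, and $f$ a further common neighbor of $c,d$. Then
\begin{equation}
r_{ce}(a,b)\,r_{af}(d,c)=-\,r_{de}(a,b)\,r_{bf}(d,c).
\label{ears}
\end{equation}
In particular, the pairs $ce$, $de$, $af$, $bf$ are not all tight.}

\pf Divide (\ref{loop}) for the loop $acbe$ by (\ref{loop}) for $adbe$, and do the same for $dacf$ and $dbcf$:
\[
r_{ab}(c,d)\,\frac{r_{ce}(a,b)}{r_{de}(a,b)}=\frac{\gamma^{ac}}{\gamma^{ad}},\qquad
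r_{cd}(a,b)\,\frac{r_{af}(d,c)}{r_{bf}(d,c)}=\frac{\gamma^{da}}{\gamma^{db}} .
\]
Multiply the two equations, and use (\ref{loop}) for $acbd$ and $\gamma^{da}=-\gamma^{ad}$. \done

\subsection{Excluded graphs}

We now prove (D).

{\it Double polygons.} Take four consecutive positions on a double $n$-gon, $n\ge5$. Put $e$ at the first, $a,b$ at the second, $c,d$ at the third, and $f$ at the fourth. All four pairs of Lemma 5 are tight, which is impossible.

{\it M\"obius ladders.} The ladder with four vertices has a triangle, and the one with six is $K_{3,3}$. In a longer ladder, two consecutive edges of the defining loop violate (i).

{\it A vertex of degree two.} Let $e$ have only the neighbors $a,b$. By (i), applied to the paths that start at $e$, the vertices $a$ and $b$ have the same neighbors. If $\Gamma$ is not $K_{2,m}$, one of these, $c$, has a neighbor $f\ne a,b$. By (i), $a$ and $f$ have a second common neighbor $d$, and by Lemma 4 they have no third. The pairs $af$, $bf$, $ce$, $de$ are then all tight, contrary to Lemma 5. (A similar step appears in Ref.~\cite{LS}.)

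{\it At most eight vertices.} We first show that $\Gamma$ is bipartite. Otherwise, take a shortest odd loop $v_1\ldots v_\ell$. It has no chords, and $\ell\ge5$ by (ii). By (i), each pair $v_{i-1},v_{i+1}$ has a common neighbor $v_i'$ off the loop. If two of the $v_i'$ coincided, that vertex would have three neighbors on the loop. They would cut it into three arcs of length at least two, and an odd arc would close up to a shorter odd loop. So the $v_i'$ are distinct and $N\ge2\ell\ge10$, a contradiction.

A vertex of degree one forces $\Gamma=Q_1$ by (i). Degree two has been treated, and $K_{2,2}=Q_2$. So let all degrees be at least three. By Lemma 4, both sides of $\Gamma$ then have four vertices. Each vertex misses at most one vertex of the other side, so we can label the sides $0,1,2,3$ and $0',1',2',3'$ with all missing edges of the form $ii'$. If four edges are missing, $\Gamma$ is the cube. If at most two are missing, as in cube$+2$ and cube$+3$, then $\Gamma$ contains $K_{3,3}$.

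There remains cube$+1$, where $11'$, $22'$ and $33'$ are missing. For $\{i,j\}=\{1,2\}$, apply Lemma 5 to $(a,b,c,d,e,f)=(0,i,0',j',3',3)$. The pairs $j'3'$ and $i3$ are tight, so
\[
r_{03}(j',0')=-\,r_{0'3'}(i,0).
\]
Add the two equations of this form. By (\ref{sum}), the left sides add up to $-1$ and the right sides to $+1$. This contradiction completes the proof of the theorem. \done

\section{Discussion}

The excluded graphs led to the conjecture that only hypercubes, fans and their Cartesian products support MTLZ families \cite{CSS,WS,LS}. The explicit form (\ref{fan}) makes it easy to see that this list of graphs is incomplete. We use the known device of filling a solvable LZ model with free fermions \cite{multi}.

Take the five-state fan with $\lambda=(1,1,1)$ and $\mu=(1,2,-3)$. Its six couplings $\xi\pm\eta$, $\xi\pm2\eta$, $\xi\mp3\eta$ are pairwise independent. Let $H_j\otimes1+1\otimes H_j$ act on the ten antisymmetric two-particle states. These operators again satisfy (\ref{int}). The edges at a two-particle state correspond to distinct edges of the fan, with the same couplings up to sign and the same differences of quadratic forms. We therefore obtain a good family.

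Its graph is connected and bipartite. One side consists of the six states in which exactly one of $a,b$ is occupied, and the other side has four states. It is thus neither a fan nor a hypercube. Nor is it a nontrivial Cartesian product: such a product on ten vertices has a two-vertex factor, and hence sides of equal size.

Reference~\cite{LS} reports that the conjecture holds up to eleven vertices. The example disagrees with that conclusion, and we have not traced the origin of the discrepancy. By the nine-vertex result of Ref.~\cite{WS}, no smaller example exists. A classification for arbitrary $N$ remains open, and it will have to include such many-particle sectors of the fans.

\begin{thebibliography}{9}

\bibitem{commute} N.~A. Sinitsyn, E.~A. Yuzbashyan, V.~Y. Chernyak, A. Patra, and C. Sun, Phys. Rev. Lett. {\bf 120}, 190402 (2018).

\bibitem{large} V.~Y. Chernyak, N.~A. Sinitsyn, and C. Sun, {\it A large class of solvable multistate Landau-Zener models and quantum integrability}, J. Phys. A {\bf 51}, 245201 (2018); arXiv:1707.04963.

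\bibitem{CSS} V.~Y. Chernyak, N.~A. Sinitsyn, and C. Sun, {\it Multitime Landau-Zener model: classification of solvable Hamiltonians}, J. Phys. A {\bf 53}, 185203 (2020); arXiv:1911.12219.

\bibitem{WS} L. Wang and C. Sun, {\it No-go rules for multitime Landau-Zener models}, arXiv:2209.02888.

\bibitem{LS} Z. Li and C. Sun, {\it Graph-theoretical search for integrable multistate Landau-Zener models}, Phys. Rev. Research {\bf 8}, 013006 (2026); arXiv:2512.15046.

\bibitem{TS} B. Tyagi and N.~A. Sinitsyn, {\it Integrable Landau--Zener Hamiltonians of Majorana fermions}, arXiv:2612.07973.

\bibitem{PS} M. Petrera and Yu.~B. Suris, {\it Spherical geometry and integrable systems}, arXiv:1208.3625.

\bibitem{multi} N.~A. Sinitsyn, Phys. Rev. B {\bf 66}, 205303 (2002).

\end{thebibliography}

\end{document}
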